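# A Short Proof for Finite Satisfiability of the Unary Negation Fragment with Transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danielski and Kieroński proved that finite satisfiability for the unary negation fragment with arbitrarily many transitive relations is 2-ExpTime-complete, and that finitely satisfiable sentences have models of triply exponential size. We give a short, self-contained proof of both upper bounds. Their finite models are assembled by induction on the set of transitive relations, whereas ours is a single quotient of a greedily coloured tree. Equivalences, partial orders, constants and inclusions of binary relations are handled by polynomial reductions. We also show that the triply exponential bound is tight.

## 1 Introduction

**Unary negation.** The unary negation fragment of first-order logic, UNFO, was introduced by ten Cate and Segoufin [14]. It has conjunction, disjunction and existential quantification, and may negate any formula with at most one free variable. It contains modal logic and unions of conjunctive queries, so many query answering problems are satisfiability problems for UNFO. The fragment has the finite model property and is 2-ExpTime-complete.

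**Transitivity.** In the extension UNFO+$\mathcal S$, any number of binary symbols may be declared transitive. General satisfiability stays in 2-ExpTime [1, 9]. The finite model property is lost, since one can describe a strict partial order without maximal elements. Danielski and Kieroński settled the finite case, building on their work on equivalence relations [6].

**Theorem 1** ([7]). *Finite satisfiability for UNFO+$\mathcal S$ is 2-ExpTime-complete. Every finitely satisfiable sentence has a model of size at most triply exponential in its length.*

**Our contribution.** The proof in [7], the only one we know, prunes a tree-like model to bound its transitive paths and then makes it regular. Nine local consistency conditions keep track of the universal part of the sentence. The finite model is built by induction on the set of transitive relations. Each step forms layered components from the structures of the previous step and glues many copies of them together, and several homomorphic reductions verify the result.

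We also pass through a tree, but replace each of these steps. Pruning and regularisation become one lexicographic choice of representatives. The consistency conditions become one condition on small patterns. Most importantly, the induction disappears. A node may be transitively related to infinitely many others, but all these connections pass through boundedly many of its ancestors, which we call *anchors*. We colour the tree greedily along anchors and fold the nodes of any few colours onto a finite part of the tree. We then identify nodes that no folding separates and that see the same classes of nodes along each transitive relation.

The only result we import is the 2-ExpTime-hardness of finite satisfiability for plain UNFO [14]. We also show that triply exponential models are sometimes necessary, which was left open in [7].

**Earlier work and borrowed ideas.** From [7] we take the passage through trees with boundedly many one-way edges on each transitive path, and the use of counters to enforce this bound. Their pruning uses a changing priority order on the relations. So does our Lemma 5, where the order is an index appearance record, as in Streett games [5].

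Folding a few colours at a time and combining the results is the method of Nešetřil and Ossona de Mendez for restricted homomorphism dualities [11]. Our colouring is the greedy one associated with generalised colouring numbers [10, 15]. In finite query answering, the closest construction is the coloured blocking of Gogacz, Ibáñez-García and Murlak [8], which works on structures of bounded degree. The views of Section 4.4 resemble the truncated histories in [2]. Our treatment of transitivity in the quotient is the transitive filtration of modal logic [4], and the algorithm is type elimination [12]. For recent work on folding trees into finite models of a dynamic logic, see [3].

**Organization of the paper.** Section 2 gives the normal form and the plan of the proof. Section 3 introduces finite certificates for tree-like models. Section 4 turns these trees into finite models and proves Theorem 1. Section 5 covers the extensions and the lower bound on size, and Section 6 concludes.

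## 2 Preliminaries

### 2.1 Logics and structures

Signatures are relational, with positive arities. UNFO formulas are built from relational atoms and equalities by $\wedge$, $\vee$, $\exists$ and negation of formulas with at most one free variable. Formulas without negation are *positive*, and homomorphisms preserve them.

In UNFO+$\mathcal S$ some binary symbols are *distinguished*. A structure is *admissible* if it interprets them as transitive relations, and *model* always means admissible model. The *closure* of a structure is obtained by closing each distinguished relation transitively. A *fact* of a structure is a true relational atom over its elements. The facts of a quotient are the images of the original facts.

Let $\Theta$ consist of the distinguished symbols and their formal converses, where $T^{-1}ab$ means $Tba$. We write $T^{=}ab$ for "$a=b$ or $Tab$".

### 2.2 Normal form and types

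We use a positive version of Scott's normal form [13].

**Lemma 2.** *Every UNFO+$\mathcal S$ sentence can be transformed in polynomial time into a sentence*

$$\varphi\;=\;\forall x\,\exists\bar y\,\alpha(x,\bar y)\;\wedge\;\neg\exists\bar z\,\beta(\bar z),\tag{1}$$

*with $\alpha$ and $\beta$ positive and quantifier-free, whose models are exactly the models of the original sentence, each expanded by some unary relations.*

*Proof.* For each subformula $\neg\psi(x)$ take a fresh unary symbol $N_\psi$. Let $\chi'$ denote a formula $\chi$ with every maximal negated subformula $\neg\psi(x)$ replaced by $N_\psi x$, or by $\exists x\,N_\psi x$ if $\psi$ is closed. For the input sentence $\chi$ write

$$\chi'\;\wedge\;\forall x\bigwedge_\psi\big(N_\psi x\vee\psi'(x)\big)\;\wedge\;\neg\exists x\bigvee_\psi\big(N_\psi x\wedge\psi'(x)\big).$$

The last two conjuncts make $N_\psi$ the complement of $\psi'$ and hence, by induction, of $\psi$. All primed formulas are positive, so pulling out their quantifiers gives (1). ∎

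Until Section 5 we fix $\varphi$ as in (1), and let $n$ be its length.

A *pattern* is a structure with at most $n+1$ elements and at most $n$ facts, in which one element is marked as the *root*. It need not be admissible or connected. We identify isomorphic patterns, so their number $N$ is $2^{\mathrm{poly}(n)}$. A pattern *occurs at* $a$ in $\mathfrak A$ if some homomorphism into $\mathfrak A$ sends its root to $a$. Let $\mathrm{tp}^{\mathfrak A}(a)$ be the set of patterns that occur at $a$. A *type* is a set of patterns none of which satisfies $\exists\bar z\,\beta$.

**Lemma 3.** *For any element $a$ of any structure $\mathfrak A$, we have $\mathfrak A\models\neg\exists\bar z\,\beta$ if and only if $\mathrm{tp}^{\mathfrak A}(a)$ is a type.*

*Proof.* Homomorphisms preserve $\exists\bar z\,\beta$. Conversely, take a tuple satisfying $\beta$, the facts that make $\beta$ true, and $a$ as the root. This is a pattern that occurs at $a$ and satisfies $\exists\bar z\,\beta$. ∎

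### 2.3 Plan of the small model construction

We prove that the following conditions are equivalent:

- **(f1)** $\varphi$ has a finite model;
- **(f2)** $\varphi$ has a *certificate*, which is a finite description of a tree-like model;
- **(f3)** $\varphi$ has a model of size at most triply exponential in $n$.

The step (f1) $\leadsto$ (f2) is Lemma 5. Lemma 10 builds a finite model from a certificate, which already suffices for the complexity bound. Lemma 11 counts the elements of that model and so gives (f3).

## 3 Tree-like models

### 3.1 Certificates

Let $M=2^N\cdot|\Theta|!$. A *state* is a pair $(\tau,r)$, where $\tau$ is a type and $r:\Theta\to\{0,\dots,M\}$. The type lists the patterns allowed at a node within its subtree. The counter $r(T)$ limits the number of one-way edges on a $T$-path going down from that node.

Let $\mathfrak W$ be a structure on $\{0,\dots,n\}$ and let $\tau_1,\dots,\tau_n$ be types. To form $\mathfrak W[\tau_1,\dots,\tau_n]$, attach at each $i\ge1$ a fresh copy of every pattern in $\tau_i$, identifying its root with $i$, and take the closure.

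**Definition 4.** A *rule* for a state $(\tau,r)$ consists of an admissible structure $\mathfrak W$ on $\{0,\dots,n\}$ and *successor* states $(\tau_1,r_1),\dots,(\tau_n,r_n)$ such that:

- **(c1)** $\mathfrak W\models\exists\bar y\,\alpha(0,\bar y)$;
- **(c2)** every pattern occurring at $0$ in $\mathfrak W[\tau_1,\dots,\tau_n]$ belongs to $\tau$;
- **(c3)** for $T\in\Theta$ and $i\geq1$, if $\mathfrak W\models T0i$ then $r_i(T)\le r(T)$, and the inequality is strict unless $\mathfrak W\models Ti0$.

A *certificate* is a non-empty set of states, each of which has a rule with all successors in the set.

### 3.2 From a finite model to a certificate

**Lemma 5** ((f1) $\leadsto$ (f2)). *If $\varphi$ has a finite model, then it has a certificate.*

*Proof.* Let $\mathfrak A$ be a finite model. For each element $a$, let $a_0=a,a_1,\dots,a_n$ list $a$ and its chosen witnesses for $\exists\bar y\,\alpha(a,\bar y)$ once each, padded with further copies of $a$. Define $\mathfrak W_a$ on $\{0,\dots,n\}$ by letting $Ri_1\dots i_m$ hold if and only if $\mathfrak A\models Ra_{i_1}\dots a_{i_m}$. This structure is admissible and satisfies (c1). The map $i\mapsto a_i$ extends to a homomorphism from $\mathfrak W_a[\mathrm{tp}^{\mathfrak A}(a_1),\dots,\mathrm{tp}^{\mathfrak A}(a_n)]$ to $\mathfrak A$, so (c2) holds with $\tau=\mathrm{tp}^{\mathfrak A}(a)$. It remains to supply counters.

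For $T\in\Theta$, let the *$T$-rank* of $a$ be the number of elements $b$ with $T^=ab$. If $Tab$, then the $T$-rank of $b$ is at most that of $a$, and it is smaller unless $Tba$.

Consider the following graph with at most $M$ vertices. A vertex is a pair $(\tau,\pi)$, where $\tau$ is a type realised in $\mathfrak A$ and $\pi$ is an ordering of $\Theta$. Its *representative* is an element $a$ of type $\tau$ whose vector of ranks, read in the order $\pi$, is lexicographically least. For $i=1,\dots,n$, the vertex has an edge to $(\mathrm{tp}^{\mathfrak A}(a_i),\pi_i)$. Here $\pi_i$ is obtained from $\pi$ by moving to the end all $T$ for which $Taa_i$ fails. This edge is a *$T$-edge* if $Taa_i$ holds, and a *strict* one if in addition $Ta_ia$ fails.

We claim that a closed walk made of $T$-edges contains no strict $T$-edge. Let $\Gamma$ be the set of all $T'\in\Theta$ such that the walk is made of $T'$-edges. Along the walk, members of $\Gamma$ are never moved. Every other member of $\Theta$ is moved at least once, and afterwards stays behind all of $\Gamma$. Since the walk is closed, every ordering on it begins with the members of $\Gamma$, always in the same order.

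Follow this initial part of the rank vector along the walk. Passing from a representative $a$ to $a_i$ increases no coordinate, and decreases the $T$-coordinate if the edge is a strict $T$-edge. Passing from $a_i$ to the next representative does not increase the vector lexicographically. As the vector returns to its starting value, the claim follows.

Thus a walk of $T$-edges contains at most $M$ strict ones, since these start at distinct vertices. Give the vertex $(\tau,\pi)$ the state $(\tau,r)$, where $r(T)$ is the largest number of strict $T$-edges on a walk of $T$-edges starting there. Then (c3) holds, and these states form a certificate. ∎

### 3.3 Unravelling a certificate

Fix a certificate, a rule for each of its states with successors in the certificate, and an initial state. *Nodes* are the words over $\{1,\dots,n\}$, and the *ancestors* of a node are its prefixes, including itself. We assign a state $q(x)$ to each node $x$. The empty word $\varepsilon$ gets the initial state, and $xi$ gets the $i$-th successor in the rule for $q(x)$.

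The *family with head* $x$ is $\{x,x1,\dots,xn\}$. On it we place a copy of the structure in the rule for $q(x)$, with $x$ as $0$ and $xi$ as $i$. The facts of these copies are called *local*. Let $\mathfrak U$ be the closure of their union.

**Lemma 6** (Paths). *Let $T\in\Theta$. In any set of families, a shortest non-empty chain of local $T$-facts from $x$ to $y$ has one of these forms: a single loop; only upward steps; only downward steps; or zero or more upward steps, one step between siblings, and zero or more downward steps.*

*Proof.* A shortest chain with several steps has no loop. Its consecutive steps lie in different families, because each family is admissible. So a downward or sibling step can only be followed by a downward step, and an upward step cannot be followed by a downward one. ∎

In particular:

- **(P)** If $z$ is a proper ancestor of $x$, then $\mathfrak U\models Tzx$ if and only if every downward step on the path from $z$ to $x$ is a local $T$-fact.

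**Lemma 7.** $\mathfrak U\models\varphi$.

*Proof.* The first conjunct holds by (c1). For the second, let $\mathfrak U^d_x$ be the closure of the union of the families with heads $xw$, where $|w|<d$. For $d=0$ this is the node $x$ with no facts. We show by induction on $d$ that every pattern occurring at $x$ in $\mathfrak U^d_x$ belongs to the type in $q(x)$. A pattern occurring at $\varepsilon$ in $\mathfrak U$ occurs there in some $\mathfrak U^d_\varepsilon$, so Lemma 3 will finish the proof.

For $d=0$ the pattern has no facts, and (c2) applies. Now let $g$ map a pattern $\mathfrak P$ into $\mathfrak U^{d+1}_x$, sending its root to $x$. Let $\mathfrak W$ and $\tau_1,\dots,\tau_n$ come from the rule for $q(x)$.

Consider the image of a fact of $\mathfrak P$. By Lemma 6, it either holds in a single $\mathfrak U^d_{xi}$, or follows from one local fact of the family with head $x$ and at most one fact from each $\mathfrak U^d_{xi}$. These facts of $\mathfrak U^d_{xi}$ involve only $xi$ and nodes in the range of $g$.

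Let $\mathfrak P_i$ consist of the root $xi$, the nodes of $\mathfrak U^d_{xi}$ in the range of $g$, and the facts of $\mathfrak U^d_{xi}$ just selected. It has at most $n$ facts. It has at most $n+1$ elements, because the root of $\mathfrak P$ is sent to $x$. Hence $\mathfrak P_i$ is a pattern, and $\mathfrak P_i\in\tau_i$ by induction.

The map $g$ is a homomorphism into the closure of the family with head $x$ with the $\mathfrak P_i$ attached. So $\mathfrak P$ occurs at $0$ in $\mathfrak W[\tau_1,\dots,\tau_n]$, and (c2) applies. ∎

## 4 Building small finite models

We now construct a finite quotient of $\mathfrak U$. In this section, atoms about nodes are evaluated in $\mathfrak U$.

### 4.1 Anchors

For $T\in\Theta$, a node $z$ is a *$T$-entry* unless it has a parent $p$ with both $Tpz$ and $Tzp$. The $T$-entries and the $T^{-1}$-entries are the same nodes. The set $\mathrm{An}(x)$ of *anchors* of $x$ consists of:

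- $x$ and its parent, if it has one;
- every ancestor $z$ of $x$ such that, for some $T\in\Theta$, $z$ is a $T$-entry and $Tzx$.

**Lemma 8** (Anchors).

1. *Every node has at most $K=|\Theta|(M+1)+2$ anchors.*
2. *If $z\in\mathrm{An}(x)$ and $y$ lies on the path from $z$ to $x$, then $z\in\mathrm{An}(y)$.*
3. *If $Txy$ with $T\in\Theta$, then there is a local fact $Tuv$ with $u\in\mathrm{An}(x)$, $v\in\mathrm{An}(y)$, $T^=xu$ and $T^=vy$.*

*Proof.* (1) Fix $T$. By (P), the anchors contributed by $T$ lie on a downward path of local $T$-facts. Each of them, except the highest, is reached by a step whose reverse is not a $T$-fact. By (c3) there are at most $M$ such steps.

(2) This is trivial if $y\in\{z,x\}$, and follows from (P) otherwise.

(3) Consider the local facts $Tuv$ such that $u$ is an ancestor of $x$, $v$ is an ancestor of $y$, $T^=xu$ and $T^=vy$. The highest step of the chain in Lemma 6 is one of them. Choose one with $|u|+|v|$ least.

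Suppose that $u$ or $v$ is not a $T$-entry, and let $p$ be its parent. Since $u$ and $v$ share a family, $p$ is an ancestor of both. The node in question is $T$-related to $p$ in both directions. So $Txp$ and $Tpy$ hold, and $Tpp$ is a local fact. This contradicts minimality. Hence $u$ and $v$ are $T$-entries, and they are anchors of $x$ and $y$ by virtue of $T^{-1}$ and $T$, respectively. ∎

### 4.2 Colouring and folding

Let $\mathrm{An}^0(x)=\{x\}$, and let $\mathrm{An}^{j+1}(x)$ be the set of all anchors of nodes in $\mathrm{An}^j(x)$. These sets grow with $j$, and $|\mathrm{An}^j(x)|\le K^j$. Lemma 8(2) and induction on $j$ give

$$\mathrm{An}^j(xi)\subseteq\{xi\}\cup\mathrm{An}^j(x).\tag{2}$$

Put $s=4n$. Give $\varepsilon$ the *colour* $0$, and give $xi$ the least natural number that is not the colour of a node in $\mathrm{An}^s(x)$. At most $K^s+1$ colours are used. By (2), the colour of any node $x$ differs from the colours of all other nodes in $\mathrm{An}^s(x)$.

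For a non-empty word $w$, the *link* from $z$ to $x=zw$ records:

- the state $q(x)$;
- the set $\{T\in\Theta: Tzx\}$;
- the word $w$, if it is a single letter.

There are finitely many possible links. By (P), the link from $z$ to $zw$ depends only on $q(z)$ and $w$.

Let $I$ be a set of at most $s$ colours, and let $U_I$ be the set of nodes with colours in $I$. For $x\in U_I$, let $p_I(x)$ be the lowest anchor of $x$ in $U_I\setminus\{x\}$, if there is one. The *$I$-chain* of $x$ is the sequence $x,p_I(x),p_I(p_I(x)),\dots$. It has at most $s$ members, since its first $s+1$ members would have distinct colours in $I$.

Order all nodes by length and then lexicographically. Define the *folding* $h_I:U_I\to U$ recursively:

- if $p_I(x)$ is undefined, then $h_I(x)$ is the first node with state $q(x)$;
- otherwise, $h_I(x)$ is the first node whose link from $h_I(p_I(x))$ equals the link from $p_I(x)$ to $x$.

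By induction, $h_I$ is well defined and preserves states. Indeed, if $x=p_I(x)w$, then $h_I(p_I(x))w$ has the required link. The value $h_I(x)$ depends only on the links along the $I$-chain of $x$ and on the state of its last member. Therefore $h_I$ has finite range.

**Lemma 9** (Folding). *For every fact $R\bar x$ of $\mathfrak U$ there is a set $J$ of at most three colours such that $R\,h_I(\bar x)$ holds whenever $I$ has at most $s$ colours and includes $J$ and the colours of $\bar x$.*

*Proof.* We first identify two kinds of facts that $h_I$ preserves.

(a) *Local facts whose arguments and head lie in $U_I$.* If $z,zi\in U_I$, then $p_I(zi)=z$, and so $h_I(zi)=h_I(z)i$. Since $z$ and $h_I(z)$ have the same state, their families carry the same structure.

(b) *Facts $Tzx$ with $T\in\Theta$, $z\in\mathrm{An}(x)\setminus\{x\}$ and $z,x\in U_I$.* The node $p_I(x)$ lies on the path from $z$ to $x$, so $z$ is an anchor of $p_I(x)$ by Lemma 8(2). Repeating this argument shows that $z$ belongs to the $I$-chain of $x$. By (P), every link of the chain between $z$ and $x$ contains $T$. These links are preserved, so $T\,h_I(z)h_I(x)$ holds by transitivity.

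If $R$ is not distinguished, then the given fact is local. Let $J$ contain the colour of its head and use (a). For a distinguished fact $Txy$, take $Tuv$ from Lemma 8(3). Let $J$ contain the colours of $u$, $v$ and the head of $Tuv$. By (a) and (b),

$$T^=h_I(x)h_I(u),\qquad T\,h_I(u)h_I(v),\qquad T^=h_I(v)h_I(y),$$

and transitivity completes the proof. ∎

### 4.3 The quotient

Write $x\sim y$ if $x$ and $y$ have the same colour and every folding defined on them gives them the same value. There are finitely many foldings, each with finite range, so $\sim$ has finitely many classes.

Let $S_T(x)$ be the set of $\sim$-classes of the nodes $y$ with $Txy$. Write $x\approx y$ if $x\sim y$ and $S_T(x)=S_T(y)$ for all $T\in\Theta$. This equivalence also has finitely many classes. Let $\mathfrak B$ be the closure of $\mathfrak U/{\approx}$, and let $[x]$ denote the $\approx$-class of $x$.

**Lemma 10** ((f2) $\leadsto$ (f1)). $\mathfrak B\models\varphi$.

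*Proof.* The structure $\mathfrak B$ is the image of $\mathfrak U$ under a surjective homomorphism, so it satisfies $\forall x\exists\bar y\,\alpha$. Next we show:

$$\text{if }\mathfrak B\models R[x_1]\dots[x_m],\text{ then }\mathfrak U\models Rx_1'\dots x_m'\text{ for some }x_i'\sim x_i.\tag{3}$$

This is immediate if $R$ is not distinguished. For distinguished $T$, a fact $Tuv$ of $\mathfrak U$ implies that $S_T(u)$ includes $S_T(v)$ and contains the $\sim$-class of $v$. Both $S_T$ and the $\sim$-class are constant on $\approx$-classes. So if a chain of $T$-facts of $\mathfrak U/{\approx}$ leads from $[x_1]$ to $[x_2]$, then $S_T(x_1)$ contains the $\sim$-class of $x_2$. This proves (3).

Suppose that $\mathfrak B\models\beta([x_1],\dots,[x_m])$. Apply (3) to each of the at most $n$ relational atoms of $\beta$ that are true under this assignment. Apply Lemma 9 to the resulting facts of $\mathfrak U$. Let $I$ consist of the colours of $x_1,\dots,x_m$ together with all the sets $J$ so obtained. Then $|I|\le n+3n=s$.

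Since $h_I$ is constant on $\sim$-classes, all these atoms hold of $h_I(x_1),\dots,h_I(x_m)$. For the same reason, true equalities remain true. As $\beta$ is positive, $\mathfrak U\models\beta(h_I(x_1),\dots,h_I(x_m))$, contrary to Lemma 7. ∎

### 4.4 Size of models and complexity

Counting the sets $S_T(x)$ directly would cost a fourth exponential. We avoid this by showing that a few ancestors of $x$ determine $[x]$.

**Lemma 11** ((f2) $\leadsto$ (f3)). *The size of $\mathfrak B$ is at most triply exponential in $n$.*

*Proof.* The *$j$-view* of $x$ is the set $\mathrm{An}^j(x)$, ordered by ancestry and labelled as follows. Each node carries its state, its colour and the set of all $T$ for which it is a $T$-entry. Each pair of distinct nodes carries its link. Write $x\equiv_jx'$ if the $j$-views of $x$ and $x'$ are isomorphic.

An $(s+2)$-view has at most $K^{s+2}$ nodes, and its labels come from a set of doubly exponential size. So $\equiv_{s+2}$ has at most triply exponentially many classes, and it suffices to show that it refines $\approx$.

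The labels determine which nodes of a view are anchors of which. Hence, if $x\equiv_{j+k}x'$ and $z\in\mathrm{An}^k(x)$ corresponds to $z'$, then $z\equiv_jz'$. We proceed in three steps.

*Step 1: $x\equiv_sx'$ implies $x\sim x'$.* An $I$-chain has at most $s$ members, so the $s$-view of $x$ contains its $I$-chain and all anchors of the members of that chain. The view therefore determines $h_I(x)$.

*Step 2: $x\equiv_sx'$ implies $xw\equiv_sx'w$ for every word $w$.* It suffices to treat a single letter $i$. The $s$-view of $x$ determines the colour of $xi$, by the definition of the colouring. Together with $i$, it determines the other labels of $xi$ and, by (P), all links from $\mathrm{An}^s(x)$ to $xi$. By (2), these data determine the $s$-view of $xi$.

*Step 3: $x\equiv_{s+2}x'$ implies $S_T(x)=S_T(x')$.* Let $Txy$. Take the local fact $Tuv$ from Lemma 8(3), and let $z$ be its head. Then $u,z\in\mathrm{An}^2(x)$. Let $u',z'$ be the corresponding nodes in the view of $x'$. We have $T^=x'u'$ and $z\equiv_sz'$, and $u'$ has the same position in the family of $z'$ as $u$ has in the family of $z$.

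Write $y=zw$ and put $y'=z'w$. By Steps 1 and 2, $y'\sim y$. The fact $Tuy$ follows from local facts in the subtree of $z$. Since $q(z)=q(z')$, their copies in the subtree of $z'$ give $Tu'y'$, and hence $Tx'y'$. Thus $S_T(x)\subseteq S_T(x')$, and the reverse inclusion is symmetric. ∎

*Proof of Theorem 1.* Lemmas 5, 10 and 11 show that (f1), (f2) and (f3) are equivalent. With Lemma 2, this gives the bound on size.

To decide (f2), start with the set of all states. Repeatedly delete any state that has no rule with all successors in the current set. A certificate exists if and only if some state survives. There are doubly exponentially many states and candidate rules. Each candidate can be checked in exponential time, because $\mathfrak W[\tau_1,\dots,\tau_n]$ has exponential size and patterns have at most $n+1$ elements. So the procedure runs in doubly exponential time.

Finite satisfiability is 2-ExpTime-hard already for UNFO [14]. ∎

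## 5 Further results

### 5.1 Extensions of the logic

The next two corollaries also appear in [7]. Each follows from Theorem 1 by a polynomial reduction.

**Corollary 12.** *Theorem 1 remains true if, besides transitive relations, some symbols must be interpreted as equivalences and some as strict or non-strict partial orders.*

*Proof.* As in [7], take a fresh distinguished symbol $T$ for each such relation. Replace an equivalence by $x=y\vee(Txy\wedge Tyx)$. Replace a strict order by $Txy$ and a non-strict order by $T^=xy$, adding $\neg\exists x\,Txx$ in both cases. ∎

**Corollary 13.** *Theorem 1 remains true for UNFO+$\mathcal S$ with constants and with inclusions between binary symbols or their converses.*

*Proof.* We first remove inclusions. Let $\sqsubseteq$ be the least preorder on binary symbols and their converses that contains the given inclusions and is compatible with taking converses. In an admissible structure, define

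$$B^\circ=\bigcup_{C\sqsubseteq B}\Big(C\cap\bigcap_{T\in\Theta,\ C\sqsubseteq T}T\Big).$$

The relations $B^\circ$ satisfy the inclusions. For $B\in\Theta$, the relation $B^\circ$ is the intersection of all $T\in\Theta$ with $B\sqsubseteq T$, so it is transitive. If the structure already satisfies the inclusions, then $B^\circ=B$. We may therefore substitute these positive definitions into the sentence and drop the inclusions.

Now let $c_1,\dots,c_k$ be the constants, and take fresh unary symbols $C_1,\dots,C_k$. Replace each atom $\gamma(c_i)$ by $\exists y\,(C_iy\wedge\gamma(y))$, add the conjuncts $\exists y\,C_iy$, and pass to a normal form $\varphi$. We seek a model of $\varphi$ in which each $C_i$ is a singleton.

For admissible $\mathfrak A$, let $\mathfrak A^*$ be the closure of the quotient that collapses each $C_i$ to a point. Two elements have the same image if and only if they are joined by $k$ steps of $x=y\vee\bigvee_i(C_ix\wedge C_iy)$. A shortest $T$-chain in the quotient has at most $k+1$ steps, since its inner points are distinct collapsed classes. Hence the truth of each atom in $\mathfrak A^*$ is expressed in $\mathfrak A$ by a positive formula of polynomial size.

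Substitute these formulas into $\beta$ to obtain $\varphi^*$. If $\mathfrak A\models\varphi^*$, then $\mathfrak A^*$ is a model of $\varphi$ of the required kind. Conversely, a model of the required kind satisfies $\mathfrak A^*\cong\mathfrak A$, and so is a model of $\varphi^*$. ∎

### 5.2 Optimality of the size bound

**Proposition 14.** *For each $m\geq1$ there is a finitely satisfiable UNFO+$\mathcal S$ sentence, of length polynomial in $m$, all of whose models have at least $2^L$ elements, where $L=2^{2^m}-1$.*

*Proof.* We use a standard counter with $2^m$ bits to grow a binary tree, and use transitivity to keep its branches apart. The signature has transitive symbols $S,T$, binary symbols $E_0,E_1$, and unary symbols $V$ (vertex), $B$ (bit) and $C$ (carry). Another $m$ unary symbols give every element an *address* below $2^m$. The sentence says:

1. Every vertex has an $S$-successor with address $0$ that lies in $C$. Every element $y$ whose address is not maximal has an $S$-successor $y'$ with the next address such that $Cy'\leftrightarrow(Cy\wedge By)$.
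2. Any two $S$-successors of a vertex that have the same address agree on $B$ and $C$.
3. Some vertex has no $S$-successor in $B$. Every vertex $x$ with an $S$-successor outside $B$ has, for $j=0,1$, a vertex $x'$ with $E_jxx'\wedge Txx'$.
4. For $j=0,1$, if $E_jxx'$, $Sxy$ and $Sx'y'$, and $y,y'$ have the same address, then $By'\leftrightarrow(By\oplus Cy)$.
5. There are no $x,y_0,y_1,z$ with $E_0xy_0$, $E_1xy_1$, $T^=y_0z$ and $T^=y_1z$.

All five conditions can be written in UNFO with polynomial length, because address comparison and increment are Boolean combinations of unary atoms.

By conditions 1 and 2, the $S$-successors of a vertex encode a value in $\{0,\dots,L\}$, and $C$ marks the bits that change when this value is incremented. By conditions 3 and 4, every model contains an image of the full binary tree of depth $L$. By condition 5, the $2^L$ leaves have distinct images.

For a finite model, take this tree itself, with $T$ as the proper ancestor relation. Give every vertex the maximal address, and attach to it a separate $S$-chain of $2^m$ elements encoding its depth. ∎

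## 6 Conclusions

Finite satisfiability for UNFO+$\mathcal S$ can be decided by type elimination with counters, and a finite model can be obtained as one quotient of the resulting tree. The triply exponential size of this model is optimal up to the polynomial in the top exponent.

We have not treated two side results of [7]: the lower bound for the two-variable fragment and the extension to one-dimensional guarded negation. It would be interesting to know whether anchors can also handle the full base-guarded negation fragment of [1], where adjacent parts of a tree-like model may share more than one element.

## References

[1] A. Amarilli, M. Benedikt, P. Bourhis, M. Vanden Boom. Query answering with transitive and linear-ordered data. *IJCAI 2016*, 893–899.

[2] V. Bárány, G. Gottlob, M. Otto. Querying the guarded fragment. *Logical Methods in Computer Science* 10(2), 2014.

[3] B. J. Bednarczyk, M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.

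[4] P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[5] N. Buhrke, H. Lescow, J. Vöge. Strategy construction in infinite games with Streett and Rabin chain winning conditions. *TACAS 1996*.

[6] D. Danielski, E. Kieroński. Unary negation fragment with equivalence relations has the finite model property. *LICS 2018*, 285–294.

[7] D. Danielski, E. Kieroński. Finite satisfiability of unary negation fragment with transitivity. *MFCS 2019*. Full version: arXiv:1809.03245.

[8] T. Gogacz, Y. Ibáñez-García, F. Murlak. Finite query answering in expressive description logics with transitive roles. *KR 2018*, 369–378.

[9] J. C. Jung, C. Lutz, M. Martel, T. Schneider. Querying the unary negation fragment with regular path expressions. *ICDT 2018*, 15:1–15:18.

[10] H. A. Kierstead, D. Yang. Orderings on graphs and game coloring number. *Order* 20, 2003.

[11] J. Nešetřil, P. Ossona de Mendez. Grad and classes with bounded expansion III. Restricted graph homomorphism dualities. *European Journal of Combinatorics* 29(4), 2008. arXiv:math/0508325.

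[12] V. R. Pratt. Models of program logics. *FOCS 1979*.

[13] D. Scott. A decision method for validity of sentences in two variables. *Journal of Symbolic Logic* 27:477, 1962.

[14] B. ten Cate, L. Segoufin. Unary negation. *Logical Methods in Computer Science* 9(3), 2013.

[15] X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Mathematics* 309(18), 2009.
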